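\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}

\title{The Exact Dissipation Threshold for Uniform Regularity of the\\
Galerkin Approximations to the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Our aim is to find exactly how much dissipation is needed to make all
Galerkin approximations of the Navier-Stokes system regular, with
bounds that do not depend on the approximation. On the torus of period
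$2\pi$, with dissipation of order $\alpha$, the system reads
\begin{equation}\label{eq:NS}
 \partial_t u+(u,\nabla)u=-\nu|\nabla|^\alpha u-\nabla P+f,
 \qquad \operatorname{div}u=0 .
\end{equation}
The velocity $u$ and the force $f$ are real and have mean zero.

For the untruncated system, global regularity is classical in two
dimensions. In three dimensions it was proven for $\alpha\ge5/2$ by
Lions \cite{Lions}; see \cite{TaoLog,BMR,CH} for refinements near this
exponent. Mattingly and Sinai \cite{MS} obtained pointwise bounds on
the Fourier modes which are uniform in time and over \emph{all}
Galerkin approximations. They needed $\alpha>1$ in two dimensions and
$\alpha>5/2$ in three. Their trapping regions were developed further
by Zgliczy\'nski \cite{Zg} and by Bulut and Huynh \cite{BH}.

We settle all the remaining exponents. The uniform bounds still hold
at $\alpha=1$ and at $\alpha=5/2$. For every smaller exponent they
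fail, because there is a set of modes on which the truncated system,
started from rest and driven by a smooth force, blows up in finite
time. We state the two-dimensional results here and the
three-dimensional ones in \S\ref{sec:3D}.

Write the vorticity as
$\omega=\partial_2u_1-\partial_1u_2=\sum\omega_ke^{i(k,x)}$, let $g$
be the corresponding curl of $f$, and put $p^\perp=(-p_2,p_1)$. Each
set $\cZ=-\cZ\subset\ZZ^2\setminus0$ defines a Galerkin system
\begin{equation}\label{eq:G2}
 \frac{d\omega_k}{dt}=\sum_{\substack{p+l=k\\ p,l\in\cZ}}
 \frac{(p^\perp,l)}{|p|^2}\,\omega_p\omega_l
 -\nu|k|^\alpha\omega_k+g_k(t),\qquad k\in\cZ .
\end{equation}
Whatever $\cZ$ is, the quadratic term conserves energy and enstrophy.
We write $\|\omega\|_s^2=\sum|k|^{2s}|\omega_k|^2$ and
$\|\omega\|=\|\omega\|_0$. Two conditions on the force will be used.

\begin{assumption}\label{a:1}
$\|g(t)\|\le\cG$ and $|g_k(t)|\le\cG|k|^{\alpha-r}$ for all $k$ and $t\ge0$.
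\end{assumption}

\begin{assumption}\label{a:2}
For some $\gamma_0>0$,
$|g_k(t)|\le\cG|k|^{\alpha-r}e^{-\gamma_0|k|}$ for all $k$ and $t\ge0$.
\end{assumption}

The second implies the first, with another constant.

\begin{theorem}\label{thm:alg}
Let $\alpha\ge1$, $\nu>0$, $r>1$, and let assumption \ref{a:1} hold.
If $|\omega_k(0)|\le\cD_1|k|^{-r}$, then for every finite $\cZ$ the
solution of \eqref{eq:G2} satisfies
\[ |\omega_k(t)|\le\cD'|k|^{-r}\qquad(t\ge0), \]
where $\cD'$ depends only on $\alpha,\nu,r,\cG,\cD_1$.
\end{theorem}

\begin{theorem}\label{thm:exp}
If assumption \ref{a:2} holds as well, there are $\cD''$ and
$\gamma'>0$, depending only on the same quantities and $\gamma_0$,
such that
\[ |\omega_k(t)|\le\cD''|k|^{-r}e^{-\gamma'\min(t,1)|k|}\qquad(t\ge0). \]
If $|\omega_k(0)|\le\cD_1|k|^{-r}e^{-\gamma_0|k|}$, then $\min(t,1)$
may be replaced by $1$.
\end{theorem}

These two statements contain theorems 1--3 of \cite{MS}. They add the
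endpoint $\alpha=1$ and ask less of the force. A Sobolev bound at the
endpoint follows from standard arguments; what has to be shown is that
the pointwise exponent $r$ is kept without loss. The exponential
weights in the proof go back to Foias and Temam \cite{FT}. Our
principal result is the converse.

\begin{theorem}\label{thm:blow}
There is an infinite set $\cZ=-\cZ\subset\ZZ^2\setminus0$ with the
following property. For every $0\le\alpha<1$ and $\nu\ge0$ there are a
time $T<\infty$ and a force
$g\in C_c^\infty(\mathbb T^2\times(0,\infty))$ such that
\eqref{eq:G2} has a solution with $\omega(0)=0$ which involves
finitely many modes on each interval $[0,T']$, $T'<T$, and satisfies
\[ \lim_{t\to T}\|\omega(t)\|_s=\infty\qquad\text{for every }s>0 . \]
\end{theorem}

Smooth solutions are unique by the usual energy argument. On $[0,T']$
our solution also solves a finite Galerkin system, and a bound
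$|\omega_k|\le\cD'|k|^{-r}$ controls $\|\omega\|_s$ for $s<r-1$.
Therefore \emph{for each $r>1$ and $\nu>0$, the conclusion of theorem
\ref{thm:alg} holds if and only if $\alpha\ge1$.} The case $\nu=0$
shows that merely deleting modes can make the forced two-dimensional
Euler equation singular.

We know of no earlier blow-up result for \eqref{eq:G2}. The closest
work is three-dimensional. Tao \cite{TaoAv} proved blow-up for an
averaged nonlinearity. Miller \cite{Miller} kept the true
nonlinearity, restricted the modes and their polarizations, and
obtained blow-up for $\alpha<\log3/(3\log2)\approx0.53$ in our
normalization. Theorem \ref{thm:blow3} below reaches every
$\alpha<5/2$. Unlike those two results, ours use a force, and this
force is smooth but not analytic. Our sets $\cZ$ are specially built,
and we claim no blow-up for the untruncated equations.

Theorems \ref{thm:alg} and \ref{thm:exp} are proven in
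\S\ref{sec:pos} by the trapping argument of \cite{MS}, applied to
blocks of neighbouring modes. Transport is then skew-symmetric up to a
small commutator. Theorem \ref{thm:blow} is proven in
\S\ref{sec:blow}. There $\cZ$ is a union of layers, and congruences
ensure that only consecutive layers interact. The force puts a tiny
seed in layer $j+1$, and layer $j$ amplifies it. The new layer has so
many more modes that, while still much smaller in norm, it amplifies
the next seed far more quickly. This scheme of time scales is the one
found by Palasek \cite{Pal} for an Obukhov shell model; amplification
layer by layer is also the strategy of C\'ordoba, Mart\'{\i}nez-Zoroa
and Zheng \cite{CMZ}. Our task is to realize it with the true
coefficients, losing no power of the frequency. In two dimensions we
do so with a chain of modes, which leads to a three-term recurrence as
in Meshalkin and Sinai \cite{MeS}. The use of a weak last link to
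collect the amplitude at the end of a chain is borrowed from state
transfer in spin chains \cite{Woj}.

\section{Proofs of Theorems \ref{thm:alg} and \ref{thm:exp}}\label{sec:pos}

With \S\ref{sec:3D} in mind we work in dimension $d=2$ or $3$, with
the system
\begin{equation}\label{eq:G}
 \frac{dw_k}{dt}=\Pi_k\sum_{\substack{p+l=k\\ p,l\in\cZ}}(U_p,l)\,w_l
 -\nu|k|^\alpha w_k+g_k,\qquad k\in\cZ .
\end{equation}
For $d=2$ we take $w=\omega$, $U_p=p^\perp w_p/|p|^2$ and $\Pi_k=1$.
For $d=3$ we take $w_k=U_k=-iu_k$, and $\Pi_k$ is the orthogonal
projection onto the plane perpendicular to $k$. The bracket
$(\cdot,\cdot)$ is bilinear. In both cases $(U_p,p)=0$,
$U_{-p}=-\overline{U_p}$ and $|U_p|=|p|^{d-3}|w_p|$. It follows that
\begin{equation}\label{eq:skew}
 T(k,l):=\operatorname{Re}\big[(U_{k-l},l)(w_l,\overline{w_k})\big]=-T(l,k),
 \qquad |T(k,l)|\le\min(|k|,|l|)\,|U_{k-l}||w_k||w_l| .
\end{equation}
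Put $\alpha_d=3d/2-2$, so that $\alpha_2=1$ and $\alpha_3=5/2$. In
this section $\cZ$ is finite, $\alpha\ge\alpha_d$, $r>d/2$, and
$s=\frac12\min(1,r-d/2)$. We need two estimates, whose proofs close
the section.

\begin{lemma}\label{l:sob}
Under assumption \ref{a:1}, if $|w_k(0)|\le\cD_1|k|^{-r}$ then
$\|w(t)\|_s\le\cE$ for all $t\ge0$, where $\cE$ depends only on
$\alpha,\nu,r,\cG,\cD_1$.
\end{lemma}

For $H\ge2$, $0\le\gamma\le1/H$ and $m\in\ZZ^d\setminus0$, define
\[ v_k=e^{\gamma|k|}w_k,\qquad \chi_m(k)=(1-|k-m|/H)_+,\qquad
   b_m=\|\chi_mv\|\ge|v_m| . \]
Let $\Omega(\cD)$ be the region where $b_m\le\cD|m|^{-r}$ for all $m$.

\begin{lemma}\label{l:block}
In $\Omega(\cD)$, for $|m|\ge20H$,
\[ \Big|\sum_{k,l}\chi_m(k)^2e^{2\gamma|k|}T(k,l)\Big|
   \le C(r)\,H^{-s}\|v\|_s\,|m|^{\alpha_d}\,\cD^2|m|^{-2r}. \]
\end{lemma}

Let $\gamma$ depend on time, with $0\le\dot\gamma\le\nu/2$, and
suppose that $e^{\gamma|k|}|g_k|\le\cG|k|^{\alpha-r}$. At a point of
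$\Omega(\cD)$ where $b_m=\cD|m|^{-r}$ and $|m|\ge20H$, lemma
\ref{l:block} gives
\begin{equation}\label{eq:inward}
 \frac12\frac{d}{dt}b_m^2\le|m|^\alpha b_m^2
 \Big[C_0H^{-s}\|v\|_s+C_0H^{d/2}\frac{\cG}{\cD}-2^{-\alpha-1}\nu\Big],
\end{equation}
with $C_0=C_0(r,\alpha)$. We fix $H$ so that
$C_0H^{-s}(2\cE+1)<2^{-\alpha-2}\nu$.

\begin{proof}[Proof of theorem \ref{thm:alg}]
Take $\gamma=0$. Choose $\cD'>\cE(20H)^r$ so large that
$C_0H^{d/2}\cG/\cD'<2^{-\alpha-2}\nu$, and that every sequence bounded
by $\cD_1|k|^{-r}$ satisfies the inequalities defining $\Omega(\cD')$
strictly. Only finitely many $b_m$ are nonzero. Suppose one of them
reaches $\cD'|m|^{-r}$, and consider the first such time. Since
$b_m\le\cE$, we have $|m|\ge20H$. By \eqref{eq:inward} the derivative
of $b_m^2$ is then negative, which is impossible.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:exp}]
Let $\cD''=3\cD'$. Choose $K\ge20H$ with
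$(\cD'')^2\sum_{|k|>K}|k|^{2s-2r}\le1$, and then
$0<\gamma'\le\min(\gamma_0,\nu/2,1/H)$ with $e^{2\gamma'K}\le2$. Take
$\gamma(t)=\gamma'\min(t,1)$ for the first assertion and
$\gamma(t)=\gamma'$ for the second. In both cases $v(0)$ is strictly
inside $\Omega(\cD'')$. The preceding proof shows that
$b_m\le2\cD'|m|^{-r}$ for $|m|\le K$ at all times. In $\Omega(\cD'')$
we also have $\|v\|_s\le2\cE+1$. So \eqref{eq:inward}, applied to the
left derivative, again excludes a first contact with the boundary.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:sob}]
By \eqref{eq:skew},
$\frac d{dt}\|w\|^2+\nu\|w\|_{\alpha/2}^2\le\cG^2/\nu$. Hence
$\|w(t)\|$ and $\int_t^{t+1}\|w\|_{\alpha/2}^2$ are bounded uniformly
in $t$. As $2s\le1$, we have
$\big||k|^{2s}-|l|^{2s}\big|\min(|k|,|l|)\le|k-l||k|^s|l|^s$.
Symmetrizing, we get
\[ \Big|\sum|k|^{2s}T(k,l)\Big|\le\sum_{p+l=k}|p|^{d-2}|w_p|\,|k|^s|w_k|\,|l|^s|w_l|
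   \le C\|w\|_{\alpha/2}\|w\|_{s+\alpha/2}\|w\|_s . \]
The last step uses Parseval's identity, H\"older's inequality, and the
embeddings $H^{1/2}\subset L^4$ if $d=2$, or $H^{1/4}\subset L^{12/5}$
and $H^{5/4}\subset L^{12}$ if $d=3$. Since $s\le\alpha/2$, the force
contributes at most $\cG\|w\|_{s+\alpha/2}$. Thus
$\frac d{dt}\|w\|_s^2\le C\|w\|^2_{\alpha/2}\|w\|_s^2+C$. Now
$\|w\|_s\le C$ at $t=0$, and also at some point of every time interval
of length one. Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:block}]
If $|n|\ge4H$, the $\ell^2$ norm of $v$ on the ball $B(n,H)$ is at
most $C\cD|n|^{-r}$. This is seen by covering its lattice points with
boundedly many balls of radius $H/2$. Write $p=k-l$.

We symmetrize the part of the sum with $|p|\le|m|/2$, using
\eqref{eq:skew} and
\[ \big|\chi_m(k)^2e^{\gamma(|k|-|l|)}-\chi_m(l)^2e^{\gamma(|l|-|k|)}\big|
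   \le Ce^{\gamma|p|}\min(1,|p|/H). \]
In each nonzero term one of $k,l$ lies in $B(m,H)$ and the other in
$B(m\pm p,H)$. Summing with $p$ fixed, we bound this part by
\[ C\cD^2|m|^{1-2r}\sum_{|p|\le|m|/2}|p|^{d-3}\min(1,|p|/H)\,|v_p| . \]
By Cauchy-Schwarz the last sum is at most $CH^{-s}\|v\|_s$ if $d=2$,
and at most $C|m|^{3/2-s}\|v\|_s$ if $d=3$.

In the part with $|p|>|m|/2$ we fix $l$. Then $k\in B(m,H)$ and
$p\in B(m-l,H)$, and there are no terms unless
$|m-l|\ge c(|m|+|l|)$. Since $e^{\gamma|k|}\le e^{\gamma|p|}e^{\gamma|l|}$,
this part is at most
\[ C\cD^2|m|^{1-r}\sum_l(|m|+|l|)^{d-3-r}|v_l|
   \le C\cD^2|m|^{\alpha_d-s-2r}\|v\|_s . \]
As $|m|^{-s}\le H^{-s}$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:blow}}\label{sec:blow}

We continue with \eqref{eq:G} in both dimensions, now for
$0\le\alpha<\alpha_d$. The argument rests on lemmas \ref{l:geo} and
\ref{l:E}. They are proven for $d=2$ at the end of this section, and
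for $d=3$ in the next.

Layers are numbered by $j\ge J$, where $J$ is a large absolute
constant. The constants $C,c>0$ are absolute and independent of $J$.
We abbreviate
\[ R=2^j,\qquad \mu=\mu_j=2^{-\sqrt j}, \]
and use freely that $j^C\mu$ and $R^{-c}\mu^{-C}$ are small.

For $d=2$ let $G$ be the group of four rotations of $\ZZ^2$, acting
trivially on the values $w_k$. For $d=3$ let $G$ be the group of
signed permutation matrices, acting on the values as on vectors. Our
set $\cZ$ will be $G$-invariant. The $w_k$ and $g_k$ will be real,
with $w_{\sigma k}=\sigma w_k$ and $g_{\sigma k}=\sigma g_k$ for
$\sigma\in G$. The system \eqref{eq:G} preserves this symmetry, and
since $-1\in G$ the velocity is real.

Two modes $w_p=a$ and $w_l=b$ contribute $\Gamma(p,l;a)b$ to
$\dot w_{p+l}$, where
\[ \Gamma(p,l;a)b=\begin{cases}
 (p^\perp,l)\big(|p|^{-2}-|l|^{-2}\big)ab,& d=2,\\[2pt]
 \Pi_{p+l}\big[(a,l)\Pi_lb+(\Pi_lb,p)a\big],& d=3 .\end{cases} \]
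Each layer will consist of small boxes of modes around finitely many
points, called nodes. The first lemma supplies the nodes and an
unstable linear system on them.

\begin{lemma}\label{l:geo}
There are points $p_j\in\RR^d$ ($j\ge J-1$), with $N_j=|p_j|$, and for
$j\ge J$ finite sets of nodes $\cC_j\ni p_j$, positive diagonal
matrices $D_j$, and real matrices $\cM_j$ acting on families of values
$y=(y_x)_{x\in\cC_j}$, with the following properties. None of them
depends on $\alpha$ or $\nu$.
\begin{itemize}
\item[(a)] $cj^2\le\log N_j\le Cj^2$, $cN_j\le N_{j+1}\le CRN_j$, and
$N_i\ge cRN_j$ for $i\ge j+2$. The nodes $x\in\cC_j$ satisfy
$cN_{j-1}\le|x|\le CN_j$ and are at least $cN_{j-1}$ apart.
\item[(b)] The diagonal entries of $D_j$ lie between $R^{-11}N_j$ and
$R^{-9}N_j$, and $\det D_{j+1}\ge cR^{5/4}\det D_j$.
\item[(c)] If $x,x'\in\cC_{j+1}$, $x''\in\cC_j$, $\sigma\in G$ and
$|x'-x-\sigma x''|\le R^{-3}N_j$, then $x''=p_j$ and
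$x'-x=\sigma p_j$. We then call $x$ and $x'$ neighbours.
\item[(d)] The $(x',x)$ entry of $\cM_{j+1}$ is
$N_j^{2-d}\Gamma(\sigma p_j,x;\sigma e_j)+O(1/R)$ for neighbours and
zero otherwise, with $e_j$ as in (e). Each $\cM_j$ has an eigenvalue
$\lambda\in[cj^{-2},C]$ with a real unit eigenvector $y$ such that
$(y_{p_j},e_j)\ge c/j$, and $\|e^{t\cM_j}\|\le j^Ce^{\lambda t}$ for $t\ge0$.
\item[(e)] If $d=2$, then $e_j=1$, $D_j=R^{-10}N_jI$,
$N_{j+1}\ge RN_j$, and the entries of $\cM_j$ in the row $p_j$ are
$O(\sqrt R)$. If $d=3$, then $p_j=(a,b,0)$ with $a>b>0$,
$e_j=(-b,a,0)/N_j$, each $\cC_j$ has at most eight nodes, and
$|\Pi_xy_x-y_x|\le C/R$.
\end{itemize}
\end{lemma}

Let $x'=x+\sigma p_j$ and $x$ be neighbours. By (a), $\Gamma(p,l;a)$
is holomorphic for complex $p,l$ within $cN_j$ of $\sigma p_j,x$, and
its norm there is at most $CRN_j^{d-2}|a|$. By Cauchy's estimate, for
$p,l$ within $CR^{-8}N_j$ of these points,
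\begin{equation}\label{eq:freeze}
 \|\Gamma(p,l;a)-\Gamma(\sigma p_j,x;a)\|\le CR^{-7}N_j^{d-2}|a| .
\end{equation}

\paragraph{The set of modes.}
Let $\ell_i$ be the $i$-th prime. Let $k^*=(1,2)$ if $d=2$ and
$k^*=(1,2,4)$ if $d=3$. Put
\[ Q_j=\frac{\ell_1\ell_2\cdots\ell_{j+3}}{\ell_{j-1}},\qquad
 L_j=\frac{Q_j}{\ell_j}k^*+Q_j\ZZ^d,\qquad B_j=D_j[-1,1]^d, \]
\[ \cZ_j=\bigcup_{\sigma\in G}\sigma\big(L_j\cap(\cC_j+B_j)\big),\qquad
 \cZ=\bigcup_{j\ge J}\cZ_j,\qquad
 P_j=Q_{j+1}\ZZ^d\cap\bigcup_{\sigma p_j=p_j}\sigma\big(L_j\cap(p_j+B_j)\big). \]
An element of $\cZ_j$ is divisible by every $\ell_i$ with $i\le j+3$
and $i\ne j-1,j$, and it is not divisible by $\ell_j$. So the layers
$\cZ_j$ are disjoint. The cosets $\sigma L_j$ are disjoint too, since
the vectors $\sigma k^*$ are distinct modulo $\ell_j$.

Suppose $k_1+k_2+k_3=0$ with $k_i\in\cZ_{j_i}\cap\sigma_iL_{j_i}$ and
$j_1\le j_2\le j_3$. Comparing sizes by (a) gives $j_3\le j_2+2$.
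Reduction modulo $\ell_{j_1}$ gives $j_2\le j_1+1$. Reduction modulo
$\ell_{j_3}$ then gives $j_3=j_2$. The three indices cannot be equal.
Indeed $(\sigma_1+\sigma_2+\sigma_3)k^*$ has odd coordinate sum and
entries of modulus at most $12$, so it is nonzero modulo $\ell_{j_2}$.
Hence $(j_1,j_2,j_3)=(j,j+1,j+1)$ for some $j$. Reduction modulo
$\ell_{j+1}$ now gives $\sigma_3=-\sigma_2$, and so
$k_1\in Q_{j+1}\ZZ^d$. By (b) and (c), $k_1\in GP_j$, and $k_2$ and
$-k_3$ lie in the images under $\sigma_2$ of the boxes around two
neighbouring nodes.

Let $w^j$ be the restriction of $w$ to $\cZ_j$, with $w^{J-1}=0$. We
have shown that \eqref{eq:G} is exactly
\begin{equation}\label{eq:layers}
 \dot w^j=\cL(w^{j-1})w^j+\mathcal Q(w^{j+1})-\nu|k|^\alpha w^j+g^j .
\end{equation}
Here $(\cL(w^{j-1})v)_k=\sum\Gamma(p,l;w_p)v_l$, summed over
$p\in GP_{j-1}$ and $l\in\cZ_j$ with $p+l=k$, and $\mathcal Q$ is
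quadratic.

Put $K_j=(\det D_j/Q_j^d)^{1/2}$. Since $\log Q_j=O(j\log j)$, the
lattice $D_j^{-1}L_j$ has mesh at most $e^{-cj^2}$. In particular
$\#P_j\le CK_j^2$. We will use the three bounds
\begin{equation}\label{eq:basic}
 \sum_{p\in P_j}|w_p|\le CK_j\|w^j\|,\quad
 \langle\cL(w^j)v,v\rangle\le CN_j^{d-2}K_j\|w^j\|\|v\|^2,\quad
 \max_{p\in P_j}|\mathcal Q(w^{j+1})_p|\le CN_j^{d-2}\|w^{j+1}\|^2 .
\end{equation}
The first is Cauchy-Schwarz. In the second, transport by $w^j$ drops
out by skew-symmetry. The rest of the second bound, and the third,
follow from $|(U_l,p)|\le CN_j^{d-2}|w_l|$ for $l\in\cZ_{j+1}$ and
$p\in GP_j$.

\paragraph{The inductive statement.}
The sizes $X_j$ of the layers and the rates $\Lambda_j$ are defined by
\[ X_{j+1}=\mu_jX_j,\qquad \Lambda_j=N_j^{d-2}K_jX_j . \]
By (a) and (b),
\begin{equation}\label{eq:scales}
 K_{j+1}\ge j^{-C}R^{5/8}K_j,\qquad \Lambda_{j+1}\ge R^{1/2}\Lambda_j,\qquad
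 \log(\Lambda_j/X_J)=\alpha_d\log N_{j+1}+O(j^{3/2}).
\end{equation}
Since $\alpha<\alpha_d$ and $\log N_j\ge cj^2$, we can fix $X_J$ so
large that
\begin{equation}\label{eq:visc}
 \nu N_{j+1}^\alpha\le\mu_j^2\Lambda_j\qquad\text{for all }j\ge J .
\end{equation}
This is the only use of the condition $\alpha<\alpha_d$.

Let $A_j(t)=\sum_{p\in P_j}(w_p(t),e_j)$. We shall construct the force
and times $1=t_J<t_{J+1}<\cdots$, with
$t_{j+1}-t_j\le j^{18}/\Lambda_j$, such that the following holds.
\begin{quote}
$(H_j)$\quad At time $t_j$ we have $w^i=0$ for $i>j$,
$\|w^j\|\le X_j$, and $A_j\ge j^{-12}K_jX_j$. If $d=2$, the centroid
$\bar p=A_j(t_j)^{-1}\sum_{p\in P_j}w_p(t_j)\,p$ satisfies
$|D_j^{-1}(\bar p-p_j)|\le\mu_j$.
\end{quote}

\paragraph{Profiles.}
Assume $(H_j)$ and write $D=D_{j+1}$. We first move the nodes
$x\in\cC_{j+1}$ slightly. If $d=2$, put
$\tilde x=p_{j+1}+(x-p_{j+1})\bar p/p_j$, where we multiply and divide
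in $\RR^2=\mathbb C$. If $d=3$, put $\tilde x=x$ and $\bar p=p_j$.
Then $\tilde x'-\tilde x=\sigma\bar p$ for neighbours, the node
$p_{j+1}$ does not move, and $|D^{-1}(\tilde x-x)|\le C\mu$ by (e).

A \emph{profile} is a family $F=(F_x)_{x\in\cC_{j+1}}$ of smooth
functions of $\xi\in\RR^d$, supported in $[-\frac34,\frac34]^d$. It
defines a sequence $SF$ on $\cZ_{j+1}$ by
\[ (SF)_k=F_x\big(D^{-1}(k-\tilde x)\big),\qquad k\in L_{j+1}\cap(x+B_{j+1}), \]
and by symmetry. A profile vanishes near the faces of the boxes, so it
does not feel the truncation. Hence
$(\cL(w^j)-\nu|k|^\alpha)SF=S\cA F$, where
\begin{equation}\label{eq:A}
 (\cA F)_{x'}(\xi)=\sum_x\sum_{p\in P_j}
 \Gamma(\sigma p,k-\sigma p;\sigma w_p)F_x(\xi-h_p)-\nu|k|^\alpha F_{x'}(\xi).
\end{equation}
Here $x$ runs over the neighbours of $x'$, for each of which we choose
$\sigma$ with $x'-x=\sigma p_j$. Also $k=\tilde x'+D\xi$ and
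$h_p=D^{-1}\sigma(p-\bar p)$.

Let $q_*=2j^{19}+2$ and $\delta=q_*^{-2}$. For $q\le q_*$ put
\[ \|F\|_{(q)}=\sum_{|\beta|\le q}\frac{\delta^{|\beta|}}{\beta!}
 \Big(\sum_x\|\partial^\beta F_x\|_{L^2}^2\Big)^{1/2}. \]
The mesh of the lattice is less than $\delta$. The embedding
$H^2\subset L^\infty$, rescaled to each cell, therefore gives
\begin{equation}\label{eq:sample}
 \|SF\|\le CK_{j+1}\|F\|_{(2)} .
\end{equation}
Let $\phi(\xi)=\prod_i\exp(-1/(\frac14-\xi_i^2))$ on
$(-\frac12,\frac12)^d$, and $\phi=0$ elsewhere. The standard bound
$|\partial^\beta\phi|\le C^{1+|\beta|}(\beta!)^2$ gives
$\|\phi\|_{(q_*)}\le C$.

The second lemma says that $\cA$ is nearly a multiple of $\cM_{j+1}$.

\begin{lemma}\label{l:E}
Assume $(H_j)$, and suppose that at time $t$
\begin{equation}\label{eq:frozen}
 \sum_{p\in P_j}|w_p(t)-w_p(t_j)|\le j^{19}\mu^2K_jX_j .
\end{equation}
Then $|h_p|\le CR^{-1/4}$, and the operator
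$E(t)=\cA(t)-N_j^{d-2}A_j(t)\cM_{j+1}$ satisfies
\[ \|E(t)F\|_{(q-2)}\le j^C\mu^2\Lambda_j\|F\|_{(q)},\qquad 2\le q\le q_* . \]
\end{lemma}

\begin{proof}[Proof of theorem \ref{thm:blow}]
Suppose the construction has reached $t_j$. Let $\lambda$ and $y$ be
the eigenvalue and eigenvector of $\cM=\cM_{j+1}$ given by (d), and
let $a_*=X_{j+1}/(jK_{j+1})$. Fix $0\le\psi\in C_c^\infty(0,1)$ with
integral one. From time $t_j$ on, we apply the force
\begin{equation}\label{eq:force}
 g(t)=\psi_j(t)\,\Pi S(y\phi),\qquad
 \psi_j(t)=a_*e^{-j^3}\Lambda_j\,\psi\big(\Lambda_j(t-t_j)\big).
\end{equation}
It acts only on $\cZ_{j+1}$. By \eqref{eq:layers} the higher layers
stay zero, so we are solving a finite system. Define
\[ \vartheta(t)=N_j^{d-2}\int_{t_j}^tA_j,\qquad
 a(t)=\int_{t_j}^te^{\lambda(\vartheta(t)-\vartheta(t'))}\psi_j(t')\,dt' . \]
Let $t_{j+1}$ be the first time at which one of the equalities
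\begin{equation}\label{eq:stop}
 a(t)=a_*,\qquad \|w^{j+1}(t)\|=X_{j+1},\qquad t-t_j=j^{18}/\Lambda_j
\end{equation}
holds. We shall see that it is the first of the three.

\emph{Step 1: the old layers stay bounded.} For $J\le i\le j$ let
$Y_i$ be the norm of $w$ on $\bigcup_{n\ge i}\cZ_n$. We claim that
$Y_i\le2X_i$ on $[t_i,t_{j+1}]$. The interactions within this union
conserve $Y_i$. If the claim holds for $i-1$, then \eqref{eq:basic}
gives $\dot Y_i\le C\Lambda_{i-1}Y_i+\|g\|$; for $i=J$ the first term
is absent. By \eqref{eq:scales}, the interval has length at most
$2i^{18}/\Lambda_i$, which is much less than $1/\Lambda_{i-1}$. The
integral of $\|g\|$ over it is at most $Ce^{-i^3}X_i$, and
$Y_i(t_i)\le X_i$. The claim follows by induction on $i$.

\emph{Step 2: the modes in $P_j$ hardly move.} In the rows of
$\cL(w^{j-1})$ indexed by $P_j$, the coefficients $\Gamma(p,l;w_p)$
are at most $C\sqrt RN_j^{d-2}|w_p|$. For $d=2$ this follows from (d),
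(e) and \eqref{eq:freeze}, and for $d=3$ from $|p|,|l|\le CN_j$.
On $[t_j,t_{j+1}]$ we therefore have, by \eqref{eq:basic},
\eqref{eq:scales} and \eqref{eq:visc},
\[ \sum_{p\in P_j}|\dot w_p|\le
 C\big(\sqrt RN_j^{d-2}K_{j-1}X_{j-1}+\nu N_j^\alpha\big)K_jX_j
 +CK_j^2N_j^{d-2}X_{j+1}^2\le C\mu^2\Lambda_jK_jX_j , \]
where the term with $X_{j-1}$ is absent if $j=J$. Thus
\eqref{eq:frozen} holds on the whole interval, and
\begin{equation}\label{eq:rate}
 \tfrac12j^{-12}K_jX_j\le A_j(t)\le CK_jX_j .
\end{equation}
If the third equality in \eqref{eq:stop} held at $t_{j+1}$, we would
have $a(t_{j+1})\ge a_*\exp(cj^4-j^3)>a_*$. So it does not.

\emph{Step 3: the new layer follows the eigenvector.} Put
$F^0(t)=a(t)y\phi$ and
\[ F^{i+1}(t)=\int_{t_j}^te^{(\vartheta(t)-\vartheta(t'))\cM}E(t')F^i(t')\,dt' ,
 \qquad 0\le i<n:=j^{19}-1 . \]
Each step enlarges the support by at most $CR^{-1/4}$, so all the
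$F^i$ and $EF^i$ are profiles. Note that
$e^{\lambda(\vartheta(t)-\vartheta(t'))}a(t')\le a(t)$ for $t'\le t$.
By (d) and lemma \ref{l:E}, induction on $i$ gives
\[ \|F^i(t)\|_{(q_*-2i)}\le C\varepsilon^ia(t),\qquad
 \varepsilon=j^C\mu^2\le\tfrac12 . \]
The sum $F=F^0+\dots+F^n$ satisfies $\dot F=\cA F+\psi_jy\phi-EF^n$.

Let $v$ solve $\dot v=(\cL(w^j)-\nu|k|^\alpha)v+\psi_jS(y\phi)$ with
$v(t_j)=0$. Since $\cL=\Pi\cL\Pi$, we have $w^{j+1}=\Pi v$. The
difference $v-SF$ solves the same linear equation with source $SEF^n$.
The second bound in \eqref{eq:basic}, with \eqref{eq:sample}, yields
\[ \|v-SF\|\le Ce^{Cj^{18}}\varepsilon^{\,j^{19}}K_{j+1}a(t)
 \le\varepsilon K_{j+1}a(t). \]
The high order of the expansion was chosen to beat this crude
exponential. Adding the terms $F^1,\dots,F^n$, and using (e) to remove
$\Pi$ when $d=3$, we obtain
\begin{equation}\label{eq:main}
 \|w^{j+1}(t)-a(t)S(y\phi)\|\le C\varepsilon K_{j+1}a(t).
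\end{equation}
In particular $\|w^{j+1}\|\le CK_{j+1}a_*=CX_{j+1}/j$. This rules out
the second equality in \eqref{eq:stop}, and so $a(t_{j+1})=a_*$. While
$t\le t_j+1/\Lambda_j$ we have $a\le a_*e^{C-j^3}$, so the pulse
\eqref{eq:force} is over before $t_{j+1}$.

\emph{Step 4: proof of $(H_{j+1})$.} By the Chinese remainder theorem,
$L_{j+1}\cap Q_{j+2}\ZZ^d$ is a coset of
$\ell_j\ell_{j+5}Q_{j+1}\ZZ^d$, and $\ell_j\ell_{j+5}\le j^3$. The set
$P_{j+1}$ is the part of this coset in $p_{j+1}+B_{j+1}$. When $d=3$
one adds its image under the reflection of the third coordinate, which
fixes $e_{j+1}$. In the variable $\xi$ the coset has mesh at most
$e^{-cj^2}$, so we may replace sums of $\phi$ and $\xi\phi$ by
integrals. By Cauchy-Schwarz, the error in \eqref{eq:main} has
$\ell^1$ norm at most $C\varepsilon K_{j+1}^2a_*$ on $P_{j+1}$. Hence
\[ A_{j+1}(t_{j+1})\ge(cj^{-1}j^{-9}-C\varepsilon)K_{j+1}^2a_*
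 \ge cj^{-11}K_{j+1}X_{j+1}, \]
which is more than we need. For $d=2$, since $\int\xi\phi\,d\xi=0$,
the new centroid is within $j^C\varepsilon\le\mu_{j+1}$ of $p_{j+1}$
in the variable $\xi$. This proves $(H_{j+1})$.

\emph{Step 5: the start and the end.} While only $\cZ_J$ is excited,
\eqref{eq:layers} is linear and diagonal. A smooth force supported in
$0<t<1$ therefore takes $w(0)=0$ to $w(1)=a_*\Pi S(y\phi)$, where we
use the notation above with $j=J-1$ and $\tilde x=x$. Step 4 gives
$(H_J)$.

By \eqref{eq:scales}, $T=\lim t_j$ is finite. The $j$-th pulse has
frequencies at most $e^{Cj^2}$, and $\Lambda_j\le X_Je^{Cj^2}$. So its
$C^q$ norm in space and time is at most $C(q,X_J)\exp(C(q)j^2-j^3)$,
and the sum of the pulses is smooth. Finally, \eqref{eq:basic} and
\eqref{eq:rate} show that on $[t_j,t_{j+1}]$
\[ \|w(t)\|_s\ge c\,j^{-12}(N_j/2)^sX_j . \]
This tends to infinity for every $s>0$, because $\log N_j\ge cj^2$
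while $\log(X_J/X_j)=O(j^{3/2})$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:geo} for $d=2$]
Identify $\RR^2$ with $\mathbb C$ and take $p_{J-1}=2^{J^2}$. Given
$p_j$, let $\epsilon=1/j$ and let $\kappa$ be the odd integer in
$[\sqrt R,\sqrt R+2)$. We define a path $z_0,\dots,z_n$ with unit
steps. It starts at $z_0=(\epsilon,\frac12)$, and goes once up and
once right. It then repeats the pair of steps ``right, up'' $R-1$
times, reaching $(R+\epsilon,R+\frac12)$. Finally it goes once up,
$R-\kappa$ times left, and once up. Thus
\[ z_n=(\kappa+\epsilon,R+\tfrac52),\qquad n=3R-\kappa+2\ \text{ is odd}, \]
and only consecutive points of the path are at distance one. Put
$\cC_{j+1}=\{p_jz_m\}$ and $p_{j+1}=p_jz_n$, and define $D_j$ as in
(e). Properties (a) and (b) are clear.

Differences of nodes of $\cC_{j+1}$ lie in $p_j\ZZ[i]$. So (c) follows
if, for each of our paths, $|z_n\zeta-z_m|\ge\frac12$ for all
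$\zeta\in\ZZ[i]$ unless $\zeta=1$ and $m=n$. This is clear for
$\zeta=0,1$. For the other $\zeta$, the point $z_n\zeta$ is far from
the square $[0,R+3]^2$, which contains the path. Indeed, it has a
coordinate below $-\sqrt R$ if $\zeta=-1,\pm i$; it has a coordinate
of modulus at least $R+\sqrt R$ if $|\zeta|=\sqrt2$; and its modulus
is at least $2R$ otherwise.

Let $\cM=\cM_{j+1}$ have the entries in (d), with no error term. Put
$\rho_m=1-|z_m|^{-2}$ and $\tau_m=|((z_{m+1}-z_m)^\perp,z_m)|$. After
changing the signs of some coordinates, we have
\[ (\cM y)_m=\tau_{m-1}\rho_{m-1}y_{m-1}-\tau_m\rho_{m+1}y_{m+1}, \]
where terms with indices outside $[0,n]$ are omitted. Here
$-3<\rho_0<-2$, and $\frac12<\rho_m<1$ for $m\ge1$. The matrix is skew
with respect to the indefinite form $[y,v]=\sum\rho_my_mv_m$. The
number $\tau_m$ is the abscissa of a vertical step or the ordinate of
a horizontal one. Thus $\tau_0=\epsilon$, $\tau_1=\frac32$,
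$\tau_{n-1}=\kappa+\epsilon$, and
\[ \tau_m=\tfrac{m+1}2+O(\epsilon)\quad(2\le m<2R),\qquad
 \tau_{2R}=R+\epsilon,\qquad \tau_m=R+\tfrac32\quad(2R<m\le n-2). \]
In particular (e) holds.

Define $f_1=1$ and $\tau_mf_mf_{m+1}=1$ for $1\le m<n$. Then
$\log(\tau_mf_m^2)+\log(\tau_{m+1}f_{m+1}^2)=\log(\tau_{m+1}/\tau_m)$.
Apart from boundedly many bounded terms, the right side equals
$\log\frac{m+2}{m+1}+O(\epsilon/m)$ for $m<2R$ and vanishes for
$2R<m\le n-3$. Its alternating sums are therefore bounded, since
$\epsilon\log R\le1$. Hence $f_m^2\asymp1/\tau_m$ for $m\le n-2$. It
follows that $f_{n-1}^2\asymp1/R$, and the weak last link gives
$f_n\asymp1$. Altogether $\sum f_m^2\le Cj$.

For $0\le\lambda\le2\epsilon$, define $\eta_{n+1}=0$, $\eta_n=1$ and
\[ \eta_{m-1}=\eta_{m+1}+\lambda f_m^2\eta_m/\rho_m\qquad(m=n,\dots,2). \]
Then $0\le\eta_m\le\prod_{i\ge2}(1+2\lambda f_i^2)\le C$, and
$\eta_1\ge1$ because $n$ is odd. For $\lambda>0$ put
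$y_0=-\epsilon\eta_1/\lambda$ and $y_m=f_m\eta_m/\rho_m$ for $m\ge1$.
Every row of $\cM y=\lambda y$ holds except possibly row $1$, which reads
\[ \lambda\Big(\frac\lambda{\rho_1}+\frac{\eta_2}{\eta_1}\Big)=|\rho_0|\epsilon^2 . \]
The left side vanishes at $\lambda=0$, exceeds $4\epsilon^2$ at
$\lambda=2\epsilon$, and is at most $C\lambda$. So there is a root
$\lambda\in[c\epsilon^2,2\epsilon]$. Skewness gives $[y,y]=0$, whence
$|y|^2\le C\sum_{m\ge1}y_m^2\le Cj$. As $y_n\asymp1$, one of
$\pm y/|y|$ is the eigenvector required in (d).

It remains to bound $e^{t\cM}$. Split $y=y^e+y^o$ according to the
parity of the index. Then $\cM y^e=\lambda y^o$,
$\cM y^o=\lambda y^e$, $[y^e,y^o]=0$, and
$-[y^e,y^e]=[y^o,y^o]\ge c$. Hence the $[\,,]$-orthogonal projection
onto the span of $y^e$ and $y^o$ has norm at most $Cj$, and on this
span $\|e^{t\cM}\|\le j^Ce^{\lambda t}$. Let $v$ lie in the
$[\,,]$-orthogonal complement, which is invariant. Write
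$|v|_+^2=\sum_{m\ge1}\rho_mv_m^2$. From $[v,y^e]=0$ we get
$|\rho_0v_0y_0|\le|v|_+|y^e|_+$, while
\[ |y^e|_+^2=|\rho_0|y_0^2-[y^o,y^o]\le(1-c/j)|\rho_0|y_0^2 . \]
So $|\rho_0|v_0^2\le(1-c/j)|v|_+^2$, and $[v,v]\ge c|v|^2/j$. Since
$e^{t\cM}$ preserves the form, its norm on the complement is at most
$C\sqrt j$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:E} for $d=2$]
The first paragraph applies in both dimensions. Translations preserve
the norms $\|\cdot\|_{(q)}$, and
$\|\partial_iF\|_{(q-1)}\le q_*^3\|F\|_{(q)}$. By Cauchy's estimate and
the Leibniz rule, multiplication by functions which are holomorphic
and bounded by $B$ on $\{\max|\xi_i|\le2\}$ has norm at most $CB$.
Each node has boundedly many neighbours, and
$\sum_{P_j}|w_p|\le CK_jX_j$. By \eqref{eq:visc}, the viscous term in
\eqref{eq:A} has norm at most $C\mu^2\Lambda_j$. By \eqref{eq:freeze},
up to an operator of norm $CR^{-7}\Lambda_j$, the contribution of a
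neighbour $x$ is
\begin{equation}\label{eq:link}
 \sum_{p\in P_j}\Gamma(\sigma p_j,x;\sigma w_p)F_x(\xi-h_p).
\end{equation}

Now let $d=2$. Then $|h_p|\le C/R$ by (e), and \eqref{eq:link} differs
from $A_j\cM_{x'x}F_x$ by
\[ \cM_{x'x}\sum_{p\in P_j}w_p(t)\big[F_x(\xi-h_p)-F_x(\xi)\big],
 \qquad|\cM_{x'x}|\le CR . \]
The definition of $\bar p$ gives $\sum w_p(t_j)h_p=0$. So
$|\sum w_p(t)h_p|\le Cj^{19}\mu^2R^{-1}\Lambda_j$ by
\eqref{eq:frozen}. Taylor's formula with second-order remainder bounds
the displayed operator by $j^CR\,(\mu^2R^{-1}+R^{-2})\Lambda_j$, as
required.
\end{proof}

\section{The three-dimensional setting}\label{sec:3D}

On the three-torus, the Galerkin system for \eqref{eq:NS} associated
with $\cZ=-\cZ\subset\ZZ^3\setminus0$ is
\begin{equation}\label{eq:G3}
 \frac{du_k}{dt}=-i\,\Pi_k\sum_{\substack{p+l=k\\ p,l\in\cZ}}(u_p,l)\,u_l
 -\nu|k|^\alpha u_k+f_k,\qquad (u_k,k)=(f_k,k)=0 .
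\end{equation}
This is \eqref{eq:G} with $u_k=iw_k$ and $f_k=ig_k$. Both
polarizations of every retained mode are kept.

\begin{theorem}\label{thm:pos3}
Let $\alpha\ge5/2$ and $r>3/2$. Then theorems \ref{thm:alg} and
\ref{thm:exp} hold for \eqref{eq:G3}, with $u$ and $f$ in place of
$\omega$ and $g$.
\end{theorem}

This was proven in \S\ref{sec:pos}. For the vorticity it allows any
decay exponent above $1/2$. Theorems 4--6 of \cite{MS} require
$\alpha>5/2$ and an exponent above $3/2$ or $2$.

\begin{theorem}\label{thm:blow3}
There is a set $\cZ=-\cZ\subset\ZZ^3\setminus0$ with the following
property. For every $0\le\alpha<5/2$ and $\nu\ge0$ there are
$T<\infty$ and a divergence-free
$f\in C_c^\infty(\mathbb T^3\times(0,\infty))$ such that \eqref{eq:G3}
has a solution with $u(0)=0$ which involves finitely many modes on
each $[0,T']$, $T'<T$, and satisfies $\lim_{t\to T}\|u(t)\|_s=\infty$
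for every $s>0$.
\end{theorem}

Thus the exponent of Lions is the exact threshold for bounds that are
uniform over all Galerkin approximations. For the untruncated system
with $\alpha=2$, blow-up with a smooth force was recently announced by
OpenAI \cite{OAI}; see also Lei and Ren \cite{LR}. We do not use those
works. We know of no earlier blow-up from smooth data and a smooth
force with $2<\alpha<5/2$, for any set $\cZ$.

To prove theorem \ref{thm:blow3} we only have to supply the two lemmas
of \S\ref{sec:blow}. Two kinds of layers alternate. An \emph{octagon}
multiplies the frequency by $R$. A \emph{pair} turns the wave vector
into the direction needed for the next octagon. We write
$\ee_1,\ee_2,\ee_3$ for the standard basis.

\begin{proof}[Proof of lemma \ref{l:geo} for $d=3$]
Put $\mathbf n=(\cos\frac\pi8,\sin\frac\pi8,0)$,
$\mathsf c=\cos\frac{3\pi}8$, $\mathsf s=\sin\frac{3\pi}8$ and
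$\rho=1/(2\mathsf s)$. Take $p_{J-1}=2^{J^2}\mathbf n$. If
$p_j=N_j\mathbf n$, then $\cC_{j+1}$ is the octagon
\[ x_m=N_j\big(R,\ R^{-1}+\rho\cos\tfrac{3\pi m}4,\ \rho\sin\tfrac{3\pi m}4\big),
 \qquad m\in\ZZ/8\ZZ . \]
If instead $\cC_j$ is an octagon, then $\cC_{j+1}$ is the pair
\[ x_0=\tfrac12N_j\mathbf n,\qquad x_1=x_0+p_j . \]
In both cases $p_{j+1}=x_0$. We take
\[ D_j=R^{-10}N_j\times\begin{cases}
 \operatorname{diag}(R^{1/4},R^{-1/4},R^{-1/4})&\text{if $\cC_j$ is an octagon},\\
 \operatorname{diag}(R^{1/2},R^{1/2},1)&\text{if $\cC_j$ is a pair}.\end{cases} \]
The ratio $\det D_{j+1}/\det D_j$ is of order $R^{5/4}$ or $R^{7/4}$,
and (a) and (b) follow. In each case $\cM_{j+1}$ will be a fixed
matrix, the limit as $R\to\infty$ of the entries in (d).

\emph{Suppose $\cC_{j+1}$ is a pair.} The differences of its nodes are
$0$ and $\pm p_j$. Because of the offset in the second coordinate,
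$p_j$ is farther from the $\ee_1$-axis than every other node of
$\cC_j$, by at least $cR^{-2}N_j$. Distinct images of $p_j$ under $G$
are at least $cR^{-1}N_j$ apart. This gives (c).

Up to $O(1/R)$ we have $p_j/N_j=\ee_1$ and $e_j=\ee_2$, and the nodes
divided by $N_j$ are $z_0=\mathbf n/2$ and $z_1=z_0+\ee_1$. Let
$\tau=(\ee_2,z_0)>0$. The limit matrix annihilates the components of
$y_m$ along $z_m$. On the $\ee_3$-components it is skew, with
eigenvalues $\pm i\tau$. On the remaining components
$y_m=\zeta_mz_m^\perp/|z_m|^2$ it acts by the two-dimensional
coefficients:
\[ (\zeta_0,\zeta_1)\mapsto(-\tau\rho_1\zeta_1,\,-3\tau\zeta_0),
 \qquad\rho_1=1-|z_1|^{-2}>0 . \]
So the matrix is diagonalizable, and $\lambda=\tau\sqrt{3\rho_1}$ is
its eigenvalue of largest real part. The component $y_0$ of the
eigenvector is a nonzero multiple of $e_{j+1}$. This gives (d) and (e).

\emph{Suppose $\cC_{j+1}$ is an octagon.} The chords $x_{m+1}-x_m$
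have length $N_j$, are perpendicular to $\ee_1$, and make angles with
$\ee_2$ that are odd multiples of $\pi/8$. So they are images
$\sigma p_j$, with $\sigma\ee_3=\pm\ee_1$. The other chords have
lengths about $0.41N_j$, $0.77N_j$ and $1.08N_j$. The second node of
$\cC_j$ has length greater than $2N_j$. This gives (c).

The vector $\sigma e_j$ is perpendicular to $\ee_1$ and is, up to
sign, the outward unit normal of the chord. Opposite chords correspond
to $\sigma$ and $-\sigma$, and so carry the same sign. The product of
the eight signs is therefore $+1$, and we remove them by changing the
signs of some of the $y_m$.

Since $\Pi_{x_m}=\Pi_{\ee_1}+O(1/R)$, the limit matrix annihilates the
$\ee_1$-components and acts in the plane perpendicular to $\ee_1$.
Rotate this plane so that a given chord, in units of $N_j$, goes from
$\rho(\mathsf c,-\mathsf s)$ to $\rho(\mathsf c,\mathsf s)$. The
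forward and backward entries of the matrix are then the maps
\[ b\mapsto\rho\big[\pm\mathsf c\,b+2\mathsf s\,b_2\,(1,0)\big]. \]
We use the radial and tangential frame at each node. These frames are
$(\mathsf c,-\mathsf s),(\mathsf s,\mathsf c)$ at the beginning of the
chord and $(\mathsf c,\mathsf s),(-\mathsf s,\mathsf c)$ at its end.
In them the two maps become $\rho(\pm a_0I+B)$, where
\[ a_0=\mathsf c^3-3\mathsf c\mathsf s^2,\qquad
 B=\begin{pmatrix}0&4\mathsf s\mathsf c^2\\
 2\mathsf s(\mathsf s^2-\mathsf c^2)&0\end{pmatrix}. \]
On vectors $y_m=e^{im\varphi}b$, with $\varphi\in\frac\pi4\ZZ$, the
matrix acts as $2\rho(B\cos\varphi-ia_0\sin\varphi)$. Because
$\mathsf s>\mathsf c$, both off-diagonal entries of $B$ are positive,
so $B$ has eigenvalues $\pm\lambda_0$ with $\lambda_0>0$. Hence the
matrix is diagonalizable, and the largest real part of an eigenvalue
is $\lambda=2\rho\lambda_0$. It is attained at $\varphi=0$, by a real
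eigenvector with nonzero radial component. The radial direction at
$x_0$ is $\ee_2=e_{j+1}+O(1/R)$. This gives (d) and (e).
\end{proof}

\begin{proof}[Proof of lemma \ref{l:E} for $d=3$]
If $\cC_{j+1}$ is a pair, then $\sigma$ is diagonal. If it is an
octagon, then $\sigma\ee_3=\pm\ee_1$. In both cases the choice of the
$D_j$ gives $|h_p|\le CR^{-1/4}$. We have already reduced the lemma to
the study of \eqref{eq:link}.

Let $p\mapsto p^*$ be the reflection of the third coordinate. It
preserves $P_j$. Write $w_p=w_p'+w_p''\ee_3$ with $w_p'\perp\ee_3$; by
symmetry $w''_{p^*}=-w''_p$. We claim that replacing $F_x(\xi-h_p)$ by
$F_x(\xi)$ in \eqref{eq:link} costs at most $j^CR^{-1/4}\Lambda_j$.

For a pair this is immediate, since
$\|\Gamma(\sigma p_j,x;\sigma w_p)\|\le CN_j|w_p|$. For an octagon the
same bound holds for the part $w_p'$, because $\sigma w_p'\perp\ee_1$.
The other part has a coefficient of size $RN_j$, but it equals
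\[ \frac12\,\Gamma(\sigma p_j,x;\sigma\ee_3)\sum_{p\in P_j}
 w_p''\big[F_x(\xi-h_p)-F_x(\xi-h_{p^*})\big]. \]
Here $h_p-h_{p^*}=\pm2p_3D_{j+1}^{-1}\ee_1$ has length at most
$CR^{-5/4}$; this is why the boxes are anisotropic. The claim follows.

We are left with $\Gamma(\sigma p_j,x;\sigma W)F_x$, where
$W=\sum_{P_j}w_p$. By symmetry $(W,\ee_3)=0$. By incompressibility,
$|(W,p_j)|=|\sum(w_p,p_j-p)|\le CR^{-9}N_jK_jX_j$. Hence
$W=A_je_j+O(R^{-9}K_jX_j)$. By (d), $\Gamma(\sigma p_j,x;\sigma W)$
differs from the corresponding entry of $N_jA_j\cM_{j+1}$ by
$O(\Lambda_j/R)$. This proves the lemma, and with it theorem
\ref{thm:blow3}.
\end{proof}

\end{document}
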